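\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the fine path properties\\ of linear multifractional stable motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using wavelets, Ayache and Hamonier proved that linear multifractional stable motion has a continuous modification. They found a quasi-optimal global modulus of continuity, an optimal local one, and the local H\"older exponent. We derive all these results from two elementary estimates. One integration by parts gives every upper bound, and one conditioning argument gives every lower bound. The proof also weakens several hypotheses and gives the sharp logarithmic exponent in the global lower bound.
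\end{abstract}

\section{Introduction}

Fix $\al\in(1,2)$. Let $M$ be an independently scattered strictly $\al$-stable random measure on $\R$, with Lebesgue control measure and an arbitrary Borel skewness intensity. Write $I(f)=\int f\,dM$ for $f\in L^\al(\R)$. For $u\in\R$ and $v\in(1/\al,1)$ put
\[
K_{u,v}(x)=(u-x)_+^{v-1/\al}-(-x)_+^{v-1/\al},
\]
where $x_+^\kappa$ means $x^\kappa$ if $x>0$ and $0$ otherwise. Let $H:\R\to(1/\al,1)$ be deterministic and continuous. The \emph{linear multifractional stable motion} of Stoev and Taqqu \cite{ST04,ST05} is the process $t\mapsto I(K_{t,H(t)})$.

Throughout, $\ell(x)=1+\bigl|\log|x|\bigr|$, $J$ is a compact interval of positive length, and $H_*=\min_JH$. Let $\rho_f(J)$ be the supremum of the $\gamma\ge0$ for which $f$ is $\gamma$-H\"older on $J$. The \emph{local H\"older exponent} $\rho_f(t_0)$ is the supremum of $\rho_f(J)$ over the $J$ containing $t_0$ in their interior. Constants $c,C\in(0,\infty)$ may change from line to line. In pathwise bounds they may be random, but they do not depend on the running variables.

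\begin{theorem}\label{main}
The field $I(K_{u,v})$ has a continuous modification $X(u,v)$, and $Y(t)=X(t,H(t))$ has the following properties.
\begin{enumerate}
\item[(a)] \emph{Global modulus.} Almost surely, for every $J$,
\[
|Y(t)-Y(s)|\le C\bigl(|t-s|^{H(s)\vee H(t)-1/\al}+|H(t)-H(s)|\bigr),\qquad s,t\in J.
\]
\item[(b)] \emph{Local modulus.} Fix $t_0$. Almost surely, for every $J$ and $\eta>0$,
\[
|Y(t)-Y(t_0)|\le C\bigl(|t-t_0|^{H(t_0)}\ell(t-t_0)^{1/\al+\eta}+|H(t)-H(t_0)|\bigr),\qquad t\in J\setminus\{t_0\}.
\]
\item[(c)] \emph{Local lower bound.} If $|H(t)-H(t_0)|\le C|t-t_0|^{H(t_0)}\ell(t-t_0)^{1/\al}$ near $t_0$, then
\[
\limsup_{t\downarrow t_0}\frac{|Y(t)-Y(t_0)|}{|t-t_0|^{H(t_0)}\ell(t-t_0)^{1/\al}}=\infty\quad\text{almost surely.}
\]
\item[(d)] \emph{Global lower bound.} Let $H$ be $\gamma$-H\"older on $J$ for some $\gamma>H_*-1/\al$. Let $t_0\in J$ and $\theta>0$ satisfy $H(t)-H_*\le C|t-t_0|^\theta$ on $J$. Then almost surely
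\[
S(\tau):=\sup_{s,t\in J,\ s\ne t}\frac{|Y(t)-Y(s)|}{|t-s|^{H_*-1/\al}\,\ell(t-s)^{-\tau}}=\infty\qquad\text{for all }\tau\ge\frac1{\al\theta}.
\]
If also $H(t)-H_*\ge c|t-t_0|^\theta$ on $J$, then almost surely $S(\tau)<\infty$ for all $\tau<1/(\al\theta)$.
\item[(e)] \emph{Local H\"older exponent.} Almost surely, $\rho_Y(t_0)=H(t_0)-1/\al$ simultaneously for all $t_0$ such that $\rho_H(t_0)>H(t_0)-1/\al$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}

Stoev and Taqqu \cite{ST05} proved continuity when $H$ is H\"older of order greater than $1/\al$, and conjectured it for every continuous $H$. Ayache and Hamonier \cite{AH14} proved the conjecture. Parts (a)--(e) contain, in this order, their Theorems 5.1, 5.2, 7.1, 6.1 and 8.1 (numbered as in the arXiv version). The differences are as follows.
\begin{itemize}
\item In (a), they have an extra factor $\ell(t-s)^{2/\al+\eta}$ in the first term. For symmetric $M$ they later removed it \cite{AH17}, again using the wavelet series.
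\item In (b), they assume constant skewness. Part (c) is their result.
\item In (d), let $\rho$ be the supremum of the admissible $\theta$, over all $t_0\in J$. They assume $\al\rho>1$ and obtain $S(\tau)=\infty$ for $\tau>(1+2/\al)/(\al\rho-1)$. Letting $\theta\to\rho$ along a sequence in (d) gives this for all $\tau>1/(\al\rho)$, without that assumption. Both thresholds are $0$ if $\rho=\infty$. For $\al=3/2$ and a quadratic minimum of $H$, the threshold drops from $7/6$ to the exact value $1/3$.
\item In (e), they assume $\rho_H(t_0)>1/\al$. This is a stronger hypothesis, since $1/\al>1-1/\al$.
\end{itemize}

There are also wavelet-free results. For constant $H$, Takashima \cite{Tak} obtained the critical H\"older regularity and showed that rescaled increments converge to the jumps of the driving L\'evy process. Mytnik and Neuman \cite{MN} extended his pathwise method to Volterra processes. Balan\c ca \cite{Bal} obtained multifractal spectra for $Y$ from a pathwise representation and a 2-microlocal analysis of L\'evy processes, for constant skewness and $H$ H\"older of order greater than $\sup H$. Mies and Sikkens \cite{MS} found the local H\"older exponent of a different process, with $H(x)$ in place of $H(t)$, from a localized Kolmogorov criterion and a jump decomposition. They note that this criterion, unlike wavelets, does not detect logarithmic factors. To my knowledge, the wavelet proof is the only previous proof of (b), (c) and the weaker form of (d) for nonconstant $H$.

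\subsection*{What is new}

The main simplification is in the lower bounds. In \cite{AH14} they require a biorthogonal system of fractional wavelets, recovery of the random coefficients from the path, a series of error estimates, and separate arguments for (c) and (d). Here both follow from Proposition~\ref{lower}, which uses only that an increment contains a stable term independent of the past. Unlike the wavelet-free approaches above, it needs no analysis of the jumps and it detects the logarithms. The sharp threshold in (d) appears to be new.

For the upper bounds we integrate by parts, an idea taken from \cite{Tak,MN,Bal}. We arrange the computation so that it gives a single inequality of 2-microlocal type, Proposition~\ref{upper}. That inequality contains the global modulus, the local modulus, the smoothness in $v$ and the sharpness in (d).

No result on the paths of fractional or multifractional processes is assumed. The other two theorems of \cite{AH14}, 2.1 and 3.1, concern the wavelet series itself. We do not need them, but recover them in the appendix for completeness.

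\section{The noise}

We use these textbook facts \cite[Chapter 3]{SaT}. The map $I$ is linear, and
\[
\E e^{i\xi I(f)}=\exp\Bigl(-|\xi|^\al\|f\|_\al^\al\bigl(1-i\beta_f\operatorname{sgn}(\xi)\tan\tfrac{\pi\al}2\bigr)\Bigr)\qquad\text{for some }\beta_f\in[-1,1].
\]
Let $\F_r$ be generated by the null sets and the $I(g)$ with $g=0$ on $(r,\infty)$. If $f=0$ on $(-\infty,r]$, then $I(f)$ is independent of $\F_r$.

For all $\lambda>0$ and $z\in\R$, with constants depending only on $\al$,
\begin{align}
\PP(|I(f)|>\lambda)&\le C\|f\|_\al^\al\lambda^{-\al},\label{T1}\\
\PP(|I(f)-z|>\lambda)&\ge c\min\bigl(1,\|f\|_\al^\al\lambda^{-\al}\bigr).\label{T2}
\end{align}
Indeed, $W=I(f)$ satisfies $|1-\E e^{i\xi W}|\le C|\xi|^\al\|f\|_\al^\al$. So \eqref{T1} follows from the usual truncation inequality $\PP(|W|>\lambda)\le\frac\lambda2\int_{-2/\lambda}^{2/\lambda}|1-\E e^{i\xi W}|\,d\xi$. For \eqref{T2}, take an independent copy $W'$, so that $2\PP(|W-z|>\lambda)\ge\PP(|W-W'|>2\lambda)$. Here $W-W'$ has the law of $2^{1/\al}\|f\|_\al V$ with $V$ standard symmetric $\al$-stable, and $\PP(|V|>x)\sim cx^{-\al}$ as $x\to\infty$ \cite[Property 1.2.15]{SaT}.

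Put $e_x=\one_{(0,x]}$ for $x\ge0$ and $e_x=-\one_{(x,0]}$ for $x<0$. The process $Z(x)=I(e_x)$ has independent increments and is continuous in probability, so we may take it c\`adl\`ag \cite[Theorem 11.5]{Sato}. For $\eta>0$ let
\[
\varphi(x)=|x|^{1/\al}\ell(x)^{1/\al+\eta},\qquad\varphi(0)=0.
\]
Since $\ell(xy)\le\ell(x)\ell(y)$, we have for each $p>1/\al$
\begin{equation}\label{phi}
\varphi(x)\le\varphi(r)\varphi(x/r)\le C\varphi(r)(1+|x|/r)^p,\qquad x\in\R,\ r>0.
\end{equation}
The next bound is classical for stable L\'evy processes and goes back to Khintchine.

\begin{lemma}\label{growth}
Fix $t_0$. Almost surely, for every $\eta>0$, $|Z(x)-Z(t_0)|\le C\varphi(x-t_0)$ for all $x\in\R$.
\end{lemma}

\begin{proof}
It suffices to treat one rational $\eta$. For $n\in\Z$ let $Z_n^*=\sup_{|x-t_0|\le2^n}|Z(x)-Z(t_0)|$, which is finite. Etemadi's inequality \cite[Theorem 22.5]{Bil} says that partial sums of independent variables satisfy $\PP(\max_k|S_k|\ge3\lambda)\le3\max_k\PP(|S_k|\ge\lambda)$. Apply it on finer and finer grids on each side of $t_0$. With \eqref{T1} this gives
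\[
\PP\bigl(Z_n^*>\varphi(2^n)\bigr)\le C2^n\varphi(2^n)^{-\al}=C\ell(2^n)^{-1-\al\eta},
\]
which is summable over $n\in\Z$. By Borel--Cantelli, almost surely $Z_n^*\le C\varphi(2^n)$ for all $n$. If $2^{n-1}<|x-t_0|\le2^n$, then $\varphi(2^n)\le C\varphi(x-t_0)$ by \eqref{phi}.
\end{proof}

\section{The upper estimate}

\begin{proposition}\label{upper}
The field $I(K_{u,v})$ has a modification $X$ that is $C^\infty$ in $v$, satisfies $X(0,v)=0$, and has the following property. Fix $t_0$. Almost surely, for every integer $q\ge0$, every $\eta>0$ and every $[a,b]\subset(1/\al,1)$,
\begin{equation}\label{U}
|\partial_v^qX(t,v)-\partial_v^qX(s,v)|\le C\,|t-s|^{v-1/\al}\,\ell(t-s)^q\,\varphi\bigl(|s-t_0|+|t-t_0|\bigr)
\end{equation}
for all real $s\ne t$ and all $v\in[a,b]$.
\end{proposition}

\begin{proof}
\emph{The kernel.} Write $d=v-1/\al\in(0,1)$ and
\[
k_{u,v}(x)=-K_{u,v}'(x)=d\bigl[(u-x)_+^{d-1}-(-x)_+^{d-1}\bigr],\qquad g_v=k_{1,v}.
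\]
The function $K_{u,v}$ is absolutely continuous and tends to $0$ at $\pm\infty$. In particular $\int g_v=0$. For $h=t-s>0$,
\begin{equation}\label{scale}
k_{t,v}(s+hy)-k_{s,v}(s+hy)=h^{d-1}g_v(y).
\end{equation}
Let $G_q(y)=\sup_{v\in[a,b]}|\partial_v^qg_v(y)|$. This vanishes for $y>1$. Its only singularities, at $0$ and $1$, are integrable because $a>1/\al$. By the mean value theorem, $G_q(y)=O(|y|^{b-1/\al-2}\ell(y)^q)$ as $y\to-\infty$. So if we fix $p$ with $1/\al<p<1/\al+1-b$, then
\begin{equation}\label{int}
\int G_q(y)(2+|y|)^p\,dy<\infty\qquad\text{for every }q.
\end{equation}

\emph{The modification.} On the event of Lemma~\ref{growth} for $t_0=0$, define
\[
X(u,v)=\int k_{u,v}(x)Z(x)\,dx,
\]
and put $X=0$ elsewhere. The integral converges absolutely for all $(u,v)$, by \eqref{scale}, \eqref{int} and $k_{0,v}=0$. The fundamental theorem of calculus gives $K_{u,v}(z)=\int k_{u,v}(x)e_x(z)\,dx$ for every $z$. As $\|e_x\|_\al=|x|^{1/\al}$, this is also a Bochner integral in $L^\al$. By \eqref{T1} and $\al>1$, the map $I:L^\al\to L^1(\PP)$ is bounded, so it commutes with the integral. Thus $I(K_{u,v})=X(u,v)$ almost surely.

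\emph{The estimate.} Let $h=t-s>0$ and $r=|s-t_0|+|t-t_0|$. By \eqref{scale} and $\int g_v=0$,
\[
X(t,v)-X(s,v)=h^{v-1/\al}\int g_v(y)\bigl[Z(s+hy)-Z(t_0)\bigr]dy.
\]
Since $|s+hy-t_0|\le r(1+|y|)$, Lemma~\ref{growth} and \eqref{phi} bound the bracket in absolute value by $C\varphi(r)(2+|y|)^p$. By \eqref{int} we may differentiate in $v$ under the integral any number of times, and each derivative of the integral is $O(\varphi(r))$. Each derivative of $h^{v-1/\al}$ contributes a factor $\log h$. This proves \eqref{U}. Since $X(0,v)=0$, it also proves smoothness in $v$.
\end{proof}

\section{The lower estimate}

The next argument is in the spirit of L\'evy's conditional Borel--Cantelli lemma and of local nondeterminism. Its conclusion is related to the classical necessary condition for boundedness of a stable process \cite[Section 10.2]{SaT}.

\begin{proposition}\label{lower}
Let $s_n\le r_n<t_n$, $v_n\in(1/\al,1)$ and $\lambda_n>0$ be deterministic, with the intervals $(r_n,t_n]$ pairwise disjoint. Put $w_n=(t_n-r_n)^{\al v_n}\lambda_n^{-\al}$. If $\sum_nw_n=\infty$, then
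\[
\limsup_{n\to\infty}\frac{|X(t_n,v_n)-X(s_n,v_n)|}{\lambda_n}=\infty\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
The increment $D_n=X(t_n,v_n)-X(s_n,v_n)$ equals $I(f_n)$ almost surely, where
\[
f_n(x)=(t_n-x)_+^{v_n-1/\al}-(s_n-x)_+^{v_n-1/\al}.
\]
So $D_n$ is $\F_{t_n}$-measurable. It is the sum of an $\F_{r_n}$-measurable variable and $I(f_n\one_{(r_n,t_n]})$, which is independent of $\F_{r_n}$. Also
\[
\|f_n\one_{(r_n,t_n]}\|_\al^\al=\frac{(t_n-r_n)^{\al v_n}}{\al v_n}\ge\frac12w_n\lambda_n^\al.
\]
Hence, by \eqref{T2}, for each integer $m\ge1$ there is a deterministic $c_m\in(0,1)$ with
\[
\PP\bigl(|D_n|\le m\lambda_n\bigm|\F_{r_n}\bigr)\le1-c_m\min(1,w_n)\qquad\text{for all }n.
\]
If $(r_n,t_n]$ is the rightmost of the first $N$ intervals, all the other $D_j$, $j\le N$, are $\F_{r_n}$-measurable. Conditioning successively from right to left therefore gives
\[
\PP\bigl(|D_n|\le m\lambda_n\text{ for all }n\le N\bigr)\le\prod_{n\le N}\bigl(1-c_m\min(1,w_n)\bigr).
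\]
The product tends to $0$ because $\sum\min(1,w_n)=\infty$. As $m$ is arbitrary, the sequence $|D_n|/\lambda_n$ is almost surely unbounded.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{U} with $q=1$ and $s=t_0=0$, the derivative $\partial_vX$ is almost surely bounded on compact subsets of $\R\times(1/\al,1)$. Together with the case $q=0$, this shows that $X$ is continuous. It also lets us freeze the exponent: almost surely, for every $J$, all $s,t\in J$ and $v\in\{H(s),H(t)\}$,
\begin{equation}\label{freeze}
\bigl|\,[Y(t)-Y(s)]-[X(t,v)-X(s,v)]\,\bigr|\le C|H(t)-H(s)|.
\end{equation}
In the rest of this section \eqref{U} is used with $q=0$.

\medskip\noindent\textbf{(a)} Use \eqref{freeze} and \eqref{U} with $v=H(s)\vee H(t)$ and $t_0=0$. The function $\varphi$ is bounded on bounded sets.

\medskip\noindent\textbf{(b)} Use \eqref{freeze} and \eqref{U} with $s=t_0$ and $v=H(t_0)$.

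\medskip\noindent\textbf{(c)} Apply Proposition~\ref{lower} with
\[
s_n=t_0,\quad r_n=t_0+2^{-n-1},\quad t_n=t_0+2^{-n},\quad v_n=H(t_0),\quad\lambda_n=2^{-nH(t_0)}\ell(2^{-n})^{1/\al}.
\]
Then $w_n\asymp1/n$, so $\sum w_n=\infty$. By hypothesis, the error in \eqref{freeze} is $O(\lambda_n)$.

\medskip\noindent\textbf{(d)} Let $x_n=(\log n)^{-1/\theta}$. Let $[s_n,t_n]$ be $[t_0+x_{n+1},t_0+x_n]$, or its reflection about $t_0$ if $t_0$ is the right endpoint of $J$. Keep only large $n$, so that these intervals lie in $J$. Their lengths satisfy
\[
h_n\asymp n^{-1}(\log n)^{-1-1/\theta},\qquad\ell(h_n)\asymp\log n.
\]
Take $r_n=s_n$, $v_n=H(s_n)$ and $\lambda_n=h_n^{H_*-1/\al}\ell(h_n)^{-1/(\al\theta)}$. Since $0\le v_n-H_*\le Cx_n^\theta=C/\log n$, we have $h_n^{v_n}\asymp h_n^{H_*}$. Hence
\[
w_n\asymp h_n\,\ell(h_n)^{1/\theta}\asymp\frac1{n\log n},
\]
and Proposition~\ref{lower} applies. The error in \eqref{freeze} is $O(h_n^\gamma)=o(\lambda_n)$. So $S(1/(\al\theta))=\infty$ almost surely, and $S$ is nondecreasing in $\tau$.

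For the converse, we may assume $0<\tau<1/(\al\theta)$ and, as $Y$ is bounded on $J$, that $h=|t-s|\le1/e$. Put $r=|s-t_0|+|t-t_0|$ and $v=H(s)\vee H(t)$. The extra hypothesis gives $v-H_*\ge cr^\theta$. Since $r$ is bounded and $\theta\tau<1/\al$, we have $\varphi(r)\le Cr^{\theta\tau}$. Therefore
\[
h^{v-H_*}\varphi(r)\le Cr^{\theta\tau}e^{-cr^\theta\ell(h)}\le C\ell(h)^{-\tau},
\]
because $x^\tau e^{-cx}$ is bounded on $[0,\infty)$. Now \eqref{U} and \eqref{freeze}, where the error is $O(h^\gamma)$, give $S(\tau)<\infty$.

\medskip\noindent\textbf{(e)} Call $J$ \emph{good} if its endpoints are rational and $H$ is $\gamma$-H\"older on $J$ for some $\gamma>\min_JH-1/\al$. On a good $J$, part (a) shows that $Y$ is H\"older of order $\min_JH-1/\al$. Part (d), applied at a minimum point of $H$ with $\theta=\gamma$, excludes every larger order. So on one event of probability one,
\[
\rho_Y(J)=\min_JH-1/\al\qquad\text{for all good }J.
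\]
If $\rho_H(t_0)>H(t_0)-1/\al$, every sufficiently short $J$ with rational endpoints and with $t_0$ in its interior is good. Let $J$ shrink to $t_0$ and use the continuity of $H$. \qed

\appendix
\section{The remaining statements of Ayache and Hamonier}

Nothing in this appendix is used above.

Propositions 4.1 and 4.2 of \cite{AH14} give the modulus of continuity and the growth of $\partial_v^qX$. They follow from \eqref{U} with $t_0=0$ and with $s=t_0=0$, respectively. Their Theorem 3.1(ii) says that $v\mapsto\partial_v^qX(\cdot,v)$ is Lipschitz from $[a,b]$ into the H\"older space $C^\gamma(J)$, for $0\le\gamma<a-1/\al$. This follows from \eqref{U} for $q$ and $q+1$ and the mean value theorem.

Their Theorems 2.1 and 3.1(i) are the wavelet expansion, for which we condense their argument. Let $\psi$ be a compactly supported $C^3$ Daubechies wavelet. It is orthogonal to polynomials of degree at most $2$, and the functions $\psi_{jk}=2^{j/\al}\psi(2^j\cdot-k)$ form an unconditional basis of $L^\al(\R)$, with coefficient functionals $f\mapsto2^{j(1-1/\al)}\int f(x)\psi(2^jx-k)\,dx$ \cite{Mey}. A change of variables shows that the coefficients of $K_{u,v}$ are
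\[
A_{jk}(u,v)=2^{-jv}\bigl(\Psi(2^ju-k,v)-\Psi(-k,v)\bigr),\qquad\Psi(x,v)=\int(x-y)_+^{v-1/\al}\psi(y)\,dy.
\]

\begin{proposition}
Almost surely, for all $q$, $u$ and $v$, we have $\partial_v^qX(u,v)=\sum_{j,k\in\Z}I(\psi_{jk})\,\partial_v^qA_{jk}(u,v)$, and the series converges absolutely.
\end{proposition}

\begin{proof}
It suffices to work on a fixed rectangle $J\times[a,b]$. Take $p\in(1/\al,a)$. By \eqref{T1} and Borel--Cantelli, almost surely $|I(\psi_{jk})|\le C(1+|j|)^p(1+|k|)^p$. For $m\in\{0,1\}$, the function
\[
\partial_x^m\partial_v^q\Psi(x,v)=\int_{-\infty}^x(x-y)^{v-1/\al}\log^q(x-y)\,\psi^{(m)}(y)\,dy
\]
is continuous and is $O((1+|x|)^{-2})$, uniformly in $v\in[a,b]$. Indeed, it vanishes for large negative $x$. For large positive $x$, subtract from the factor multiplying $\psi^{(m)}$ its Taylor polynomial of degree $2$ at $y=0$. Consequently, on the rectangle,
\[
\sum_k(1+|k|)^p|\partial_v^qA_{jk}(u,v)|\le C(1+|j|)^q\times
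\begin{cases}2^{-j(a-p)},&j\ge0,\\ 2^{j(1-b)},&j<0.\end{cases}
\]
For $j\ge0$ this uses $1+|k|\le(1+|2^ju|)(1+|2^ju-k|)$ and $p<1$. For $j<0$ it uses the mean value theorem in $x$.

So the series converges absolutely for every $q$. For fixed $j$ its terms are uniformly $O((1+|k|)^{p-2})$, so the sum over $k$ converges uniformly. By the last display, so does the sum over $j$. Hence $\sum I(\psi_{jk})A_{jk}$ is continuous and can be differentiated term by term in $v$. Since $I$ is bounded, this sum equals $I(K_{u,v})=X(u,v)$ almost surely for each $(u,v)$. Two continuous modifications of a field are indistinguishable.
\end{proof}

\end{document}
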